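# Solitons in inhomogeneous gauge potentials at large Zeeman splitting: the limiting model and a sharp regularity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-dimensional spinor condensate in a gauge potential is integrable at zero Zeeman splitting $\Omega$, and has been argued to become integrable again as $\Omega\to\infty$. We determine the second limit rigorously. It contains a scalar potential, and is gauge equivalent to the Manakov model if and only if the gauge field transverse to the Zeeman axis has constant modulus. For atoms in the lower Zeeman level the limit is attained for every bounded gauge potential. For general spin states there is a sharp threshold at Hölder exponent $s=2/3$. For $2/3<s<1$ the optimal error is $\Omega^{-(3s-2)/4}$, and for smooth potentials it is $\Omega^{-1}$. At $s=2/3$ we construct a potential, acting as a Bragg cavity, for which the limit fails.

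---

Laser-dressed atoms can experience matrix gauge potentials with nearly any spatial profile [1,2], spin-orbit coupling (SOC) in Bose-Einstein condensates being a prominent example [3]. In one dimension such a potential is removed by a local spin rotation. For spin-independent interactions the condensate then obeys the integrable Manakov system [4]. This was noticed for special profiles in [5,6] and established for general ones by Kartashov, Konotop, Modugno, and Sherman [7]. A Zeeman splitting $\Omega$ obstructs the reduction. It was argued in [7], from the rotating wave approximation, that integrability returns as $\Omega\to\infty$. That argument gives no error estimate and leaves open for which potentials it is valid.

The decoupling of widely separated levels is well understood for smooth coefficients, both in linear [8,9] and in nonlinear [10] problems. It produces the geometric scalar potential of Born and Huang [2,11]. Error bounds for the rotating wave approximation are known for bounded couplings [12] and for unbounded ones acting on smooth vectors [13]. For constant SOC, ground states at large splitting were studied in [14]. Rough coefficients were treated in [15] for the lowest mode of a linear waveguide. The upper level is harder, because it is resonant with fast waves of the lower one. To our knowledge, the regularity needed to decouple it has not been determined.

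In this Letter we find the large-$\Omega$ limit of the model of [7], and correct the condition under which it is the Manakov system. Our main result is the exact Hölder regularity needed for the limit to hold, together with matching upper and lower bounds on the error.

We consider the Gross-Pitaevskii equation

$$
i\psi_t=\tfrac12\,(p+\mathrm A)^2\psi+\tfrac{\Omega}{2}\sigma_3\psi-|\psi|^2\psi,\qquad p=-i\partial_x, \tag{1}
$$

on the line, with $\mathrm A=\mathbf a(x)\cdot\boldsymbol\sigma$. The real vector $\mathbf a$ is bounded and measurable. The constraint $\det\mathrm A=-\alpha^2$ of [7] is allowed but not required. The substitution $\psi=\exp(-i\Omega t/2-i\sigma_3\int_0^xa_3)\,u$ gives

$$
iu_t=Lu-|u|^2u,\qquad L=\tfrac12P^2-\Omega\Pi,\qquad P=p+\mathrm A_\perp, \tag{2}
$$

where $\Pi=\mathrm{diag}(0,1)$ and

$$
\mathrm A_\perp=\begin{pmatrix}0&b\\ \bar b&0\end{pmatrix},\qquad b=(a_1-ia_2)\,e^{2i\int_0^xa_3}.
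$$

The operator $L$ is defined by its quadratic form on $H^1$. Since $H^1$ is an algebra and mass and energy are conserved, Eq. (2) is globally well posed in $H^1$. We write $\|\cdot\|$ for the $L^2$ norm.

Separating diagonal and off-diagonal parts, we have $L=h-\Omega\Pi+B$ with

$$
h=\tfrac12p^2+W,\qquad W=\tfrac12(a_1^2+a_2^2),\qquad B=\tfrac12(\mathrm A_\perp p+p\mathrm A_\perp).
$$

Dropping $B$ gives the approximation $\phi=e^{i\Omega t\Pi}U$, where $U(0)=u(0)=u_0$ and

$$
iU_t=-\tfrac12U_{xx}+W(x)U-|U|^2U. \tag{3}
$$

The function $W$ is the Born-Huang potential of this problem. For a fixed time $T$, the error is

$$
\Delta(\Omega)=\sup_{0\le t\le T}\|w(t)\|,\qquad w=u-\phi .
$$

With $N(u)=|u|^2u$, the difference $w$ satisfies

$$
iw_t=Lw+B\phi-[N(u)-N(\phi)],\qquad w(0)=0. \tag{4}
$$

We start with the lower level, which is the one populated in the simulations of [7].

**(I)** *For every bounded measurable $\mathbf a$ and every $u_0\in H^1$ with vanishing upper component, $\Delta(\Omega)\to0$ as $\Omega\to\infty$.*

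Indeed, $\frac12\|Pu\|^2+\Omega\|u_1\|^2-\frac12\|u\|_{L^4}^4$ is conserved, and its initial value does not depend on $\Omega$. Since $\|u\|_{L^4}^4\le\|u\|^3\|Pu\|$, we get $\|u\|_{H^1}\le C$ and $\|u_1\|\le C\Omega^{-1/2}$. Equation (4) then gives

$$
\tfrac{d}{dt}\|w\|^2\le C\|w\|^2+|\langle u_1,b\,pU_2\rangle|+|\langle pu_1,bU_2\rangle| .
$$

The last two terms tend to zero uniformly on $[0,T]$. For the last one, note that $bU_2(t)$ ranges over a compact subset of $L^2$. It can therefore be approximated uniformly by smooth functions, onto which $p$ is moved. Gronwall's inequality proves (I).

Next we decide when the limit is the Manakov model.

**(II)** *If $a_1^2+a_2^2$ is constant, Eq. (3) is the Manakov system up to a phase. Otherwise, for some $x_0$, the limiting density $|U|^2$ issued from $u_0=(0,\operatorname{sech}(x-x_0))^T$ is not the density of any Manakov solution. Hence no gauge transformation maps (3) to the Manakov system.*

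The first claim is immediate. For the second, the center of mass $X$ of a Manakov solution moves uniformly. For (3), the Ehrenfest theorem gives instead

$$
\ddot X(0)=-\tfrac12\,\frac{d}{dx_0}(W*\operatorname{sech}^2)(x_0).
$$

The Fourier transform of $\operatorname{sech}^2$ has no zeros. By Wiener's Tauberian theorem, the right-hand side vanishes for all $x_0$ only if $W$ is constant almost everywhere. This proves (II).

Under the constraint of [7] one has $W=(\alpha^2-a_3^2)/2$, so the Manakov model is recovered exactly when $|a_3|$ is constant. The term $W$ is lost if one averages $\mathrm A$ before squaring it, because $\mathrm A^2$ does not oscillate. For example, $\mathbf a=\alpha(\operatorname{sech}x,0,\tanh x)$ leaves the barrier $W=\frac12\alpha^2\operatorname{sech}^2x$ however large $\Omega$ is. The simulations of [7] have $a_3=0$ and are not affected.

We now allow arbitrary spin states. An atom at rest in the upper level has the same energy as a lower-level atom with wave number

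$$
k=\sqrt{2\Omega}.
$$

The roughness of $b$ on this scale is measured by

$$
\omega(r)=\sup_{|x-x'|\le r}|b(x)-b(x')|,\qquad M=1+k\,\omega(1/k),\qquad \epsilon=\sqrt{M^3/k}. \tag{5}
$$

We take localized initial states, for which $\|u_0\|_\Sigma=\|u_0''\|+\|(1+x^2)u_0\|$ is finite.

**(III)** *There are $\epsilon_0>0$ and $C$, depending only on upper bounds for $T$, $\|b\|_\infty$ and $\|u_0\|_\Sigma$, such that $\epsilon\le\epsilon_0$ implies*

$$
\Delta(\Omega)\le C\epsilon,\qquad \sup_{0\le t\le T}\|w(t)\|_\infty\le C\epsilon^{1/4}. \tag{6}
$$

*If $b$ has three bounded derivatives, then $\Delta(\Omega)=O(\Omega^{-1})$, and this order is exact whenever $Bu_0\ne0$.*

Thus the limit holds whenever $\omega(r)=o(r^{2/3})$. In particular, if $a_1$ and $a_2$ belong to the Hölder class $C^s$ with $2/3<s\le1$, then so does $b$, and

$$
\Delta(\Omega)\le C\,\Omega^{-(3s-2)/4}. \tag{7}
$$

Both the threshold and the exponent are optimal.

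**(IV)** *Let $2/3\le s<1$, $T=1$ and $u_0=(\operatorname{sech}x,0)^T$. There exist a gauge potential in $C^s$ with constant determinant, a sequence $\Omega_n\to\infty$, and $c>0$ such that*

$$
\Delta(\Omega_n)\ge c\,\Omega_n^{-(3s-2)/4}. \tag{8}
$$

*For $s=2/3$ the solutions therefore do not converge to those of (3).*

Statements (III) and (IV) are proved in the Supplemental material. The exponent has the following heuristic explanation. A ripple of $b$ with wave number $k$ and amplitude $k^{-s}$ couples the levels with strength $g=k^{1-s}$. Ripples of the same size farther away can form Bragg mirrors, which confine the fast wave to a length $\ell=k/g$. The soliton then couples to a cavity mode with strength $g/\sqrt\ell=k^{1-3s/2}$. This analog of the Purcell effect [16] survives the limit when $s=2/3$. It is absent for the lower level, which has no resonant partner.

For smooth potentials with constant $W$, including each realization of the random SOC of [7], our result quantifies the crossover proposed there. On $[0,T]$ the solution stays within $C\min(\Omega,\Omega^{-1})$ of an exactly integrable evolution. For large $\Omega$ this is (III). For bounded $\Omega$ it follows from Gronwall's inequality by comparison with $\Omega=0$.

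To conclude, a strong Zeeman field restores the Manakov dynamics only if the transverse gauge field has constant modulus. The limit needs no regularity for the lower level, whereas general spin states have a sharp threshold at Hölder exponent $2/3$. Optimality refers to the Hölder class, and individual rough potentials may behave better. All estimates concern fixed time intervals and do not address the long-time diffusion observed in [7].

## Supplemental material

We take $T\ge1$ and $k$ large. The notation $X\lesssim Y$ means $X\le CY$, with $C$ as in (III). Note that $M\lesssim k$ and $M/k\le\epsilon$. As in [15], we smooth the coefficient on a scale tied to the large parameter. Mollifying $b$ on the scale $1/k$ gives $\tilde b$ with

$$
\|\tilde b\|_\infty\lesssim1,\qquad \|b-\tilde b\|_\infty\le M/k,\qquad \|\tilde b'\|_\infty\lesssim M. \tag{S1}
$$

The solution of (3) obeys

$$
\|U(t)\|_\Sigma+\|U_t(t)\|\lesssim1,\qquad 0\le t\le T. \tag{S2}
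$$

Indeed, the conservation laws bound $U$ in $H^1$. The domain of $h$ is $H^2$, and $\|N(U)\|_{H^2}\lesssim\|U\|_\infty^2\|U\|_{H^2}$, so Gronwall's inequality bounds $U$ in $H^2$. Finally, $\frac d{dt}\|(1+x^2)U\|\lesssim\|xU'\|+\|U\|\lesssim\|U\|_\Sigma$. The same bounds hold for $U=e^{-ith}f$ when $\|f\|_\Sigma\lesssim1$.

### I. Pointwise estimates for approximate eigenfunctions

Let $f$ lie in the domain of $L$, with $\|f\|=1$. Put $F=(L-E)f$, and suppose $\|F\|\le\Lambda$ with $1\le\Lambda\le\Omega$. We claim that, for all $x$,

$$
|f_2'|^2+k^2|f_2|^2\lesssim k(M+\Lambda)\qquad\text{if } |E|\le\Omega/2+1, \tag{S3}
$$

$$
|f|\lesssim\Lambda^{1/4}\qquad\text{if } E\in\{0,-\Omega\}\text{ and }\epsilon\le1, \tag{S4}
$$

$$
|f|\lesssim n^{-1/4}(1+\Lambda^{1/2}\Omega^{-1/4})\qquad\text{if } E=n\Omega,\ n\ge1. \tag{S5}
$$

Set $y=Pf\in H^1$ and $q^2=k^2+2E$. Then

$$
\begin{aligned}
f_1'&=iy_1-ibf_2,& y_1'&=2iEf_1-iby_2+2iF_1,\\
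f_2'&=iy_2-i\bar bf_1,& y_2'&=iq^2f_2-i\bar by_1+2iF_2 .
\end{aligned}\tag{S6}
$$

We also use $\|y\|^2\le2(E+\Omega+\Lambda)$, and the inequality $\|z\|_\infty^2\le\|z\|\,\|Pz\|$, valid for every spinor $z\in H^1$.

*Proof of (S3).* Here $q$ is comparable to $k$, $\|y\|\lesssim k$ and $\|Py\|\lesssim k^2$. Hence $|f|^2\lesssim k$ and $|y|^2\lesssim k^3$. Define

$$
Q=|y_2|^2+q^2|f_2|^2,\qquad Z=\bar y_2y_1+q^2\bar f_2f_1,
$$

$$
R=\Big(1-\frac{2q^2}{k^2}\Big)\bar y_2f_1-\frac{2q^2}{k^2}\bar f_2y_1 .
$$

From (S6),

$$
Q'=2\operatorname{Im}(\bar bZ)-4\operatorname{Im}(\bar y_2F_2),\qquad R'=iZ+O(|f||y|+|f||F|).
$$

Therefore

$$
\big(Q+2\operatorname{Re}\bar{\tilde b}R\big)'=2\operatorname{Im}\big[(\bar b-\bar{\tilde b})Z\big]+2\operatorname{Re}\big(\bar{\tilde b}'R\big)+O(|f||y|+|f||F|+|y||F|).
$$

We have $\|Z\|_{L^1}\lesssim k^2$ and $\|R\|_{L^1}\lesssim k$. By (S1), the right-hand side has $L^1$ norm $\lesssim k(M+\Lambda)$. Also $|R|\lesssim\sqrt Q\,(|f_1|+|y_1|/k)\lesssim\sqrt{kQ}$. Integrating from $-\infty$ gives $Q\lesssim\sqrt{kQ}+k(M+\Lambda)$, and so $Q\lesssim k(M+\Lambda)$. Since $|f_2'|\lesssim|y_2|+|f_1|$, (S3) follows.

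*Proof of (S4).* For $E=-\Omega$ we have $\|y\|^2\le2\Lambda$, which suffices. For $E=0$, (S3) gives $|f_2|^2\lesssim(M+\Lambda)/k\lesssim\Lambda^{1/2}$. To bound $f_1$, put $G=y_1+\tilde bf_2$. Then

$$
f_1'=iG-i(b+\tilde b)f_2,\qquad G'=\tilde b'f_2-(b-\tilde b)f_2'-i|b|^2f_1+2iF_1 .
$$

By (S1) and (S3), the first two terms of $G'$ are pointwise $\lesssim M\sqrt{(M+\Lambda)/k}\lesssim\epsilon\sqrt\Lambda$. This is the step that uses $M^3\le k$.

On any interval $I$ of length $\Lambda^{-1/2}$ we thus have $\|G'\|_{L^2(I)}\lesssim\Lambda$, so $G$ varies by $O(\Lambda^{3/4})$ on $I$. Integrate the equation for $f_1'$ against a bump function of unit integral adapted to $I$. After one integration by parts, the weighted mean of $G$ is seen to be $O(|I|^{-3/2})=O(\Lambda^{3/4})$. Hence $|G|\lesssim\Lambda^{3/4}$ on $I$, and $\|f_1'\|_{L^1(I)}\lesssim\Lambda^{1/4}$. As $\min_I|f_1|\le|I|^{-1/2}=\Lambda^{1/4}$, (S4) follows.

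*Proof of (S5).* By (S6), the derivative of $\frac12|y|^2+E|f|^2+\Omega|f_2|^2$ is $O(\Omega|f|^2+|y||F|)$. Integrating, and using $\|y\|^2\lesssim n\Omega$, we obtain $n\Omega|f|^2\lesssim\Omega+\Lambda\sqrt{n\Omega}$. This implies (S5).

### II. The accumulated effect of the spin-flip term

Let $U$ be any function satisfying (S2), and let $\phi=e^{i\Omega t\Pi}U$. We prove that

$$
D(t)=\int_0^te^{it'L}B\phi(t')\,dt'\qquad\text{obeys}\qquad \|D(t)\|\lesssim\epsilon\sqrt t+k^{-1}. \tag{S7}
$$

The integral is initially defined in $H^{-1}$. By duality it suffices to bound $\int_0^t\langle v,B\phi\rangle dt'$ for $v=e^{-it'L}v_0$, with $v_0\in H^1$ and $\|v_0\|\le1$.

We treat the components $e^{-iE_jt}U_j$ of $\phi$ separately, where $E_1=0$ and $E_2=-\Omega$. For each $j$ we split $v_0$ spectrally into a far part, where $|L-E_j|>\Omega/2$, and a near part, where $|L-E_j|\le\Omega/2$.

*Far part.* Let $\tilde{\mathrm A}_\perp$ be $\mathrm A_\perp$ with $b$ replaced by $\tilde b$. Write

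$$
B=\hat B+\tfrac12(\mathrm A_\perp-\tilde{\mathrm A}_\perp)p,\qquad \hat B=\tfrac12(p\mathrm A_\perp+\tilde{\mathrm A}_\perp p).
$$

The second term of $B$ contributes $O(tM/k)$. For the first, set $z=(L-E_j)^{-1}v$. Then $\|z\|\lesssim k^{-2}$ and $\|Pz\|^2\le2\langle z,(L+\Omega)z\rangle\lesssim k^{-2}$. Hence

$$
\|\hat B^\dagger z\|\lesssim\|z'\|+M\|z\|\lesssim k^{-1}.
$$

Since $e^{iE_jt}v=i\partial_t(e^{iE_jt}z)$, integration by parts in time and (S2) bound this contribution by $O(k^{-1})$.

*Near part.* Let $B_{21}=\frac12(\bar bp+p\bar b)$ and $B_{12}=B_{21}^\dagger$ be the entries of $B$. In the term where $p$ differentiates $b$, split $b=\tilde b+(b-\tilde b)$ and move $p$ off the second piece. For scalar $f,V\in H^1$ this gives

$$
|\langle f,B_{21}V\rangle|+|\langle f,B_{12}V\rangle|\lesssim\int|f||V'|+\frac Mk\int(|f'|+k|f|)|V| . \tag{S8}
$$

We convert stationary bounds into time-integrated ones as in Kato's smoothing theory [17]. Choose a Schwartz function $\zeta$ with $|\zeta|\ge1$ on $[0,T]$ and $\hat\zeta$ supported in $[-1,1]$. The time Fourier transform of $\zeta v$ is $f^E=\hat\zeta(E-L)v_0$. It satisfies $\|(L-E)f^E\|\le\|f^E\|$ and $\int\|f^E\|^2dE\lesssim1$. It vanishes unless $|E-E_j|\le\Omega/2+1$.

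For $j=1$, (S3) with $\Lambda=1$ and Plancherel's theorem give, for almost every $x$,

$$
\int_0^T(|v_2'|^2+k^2|v_2|^2)\,dt\lesssim kM .
$$

Insert this in (S8) and use the Cauchy-Schwarz inequality, first in time and then in $x$ with the weight $1+|x|$. The contribution is

$$
\lesssim M\sqrt{M/k}\;\sqrt t\,\sup_{t'\le T}\big\|(1+|x|)(|U|+|U'|)\big\|\lesssim\epsilon\sqrt t .
$$

For $j=2$ we have $E\le-\Omega/2+1$, and $f=f^E$ satisfies $\|f'\|\lesssim k\|f\|$. Pairing $(L-E)f$ with $(f_1,0)^T$ yields

$$
\tfrac12\|f_1'\|^2+|E|\,\|f_1\|^2\lesssim(\|f_1'\|+k\|f_1\|)\|f\| .
$$

Thus $\|f_1'\|+k\|f_1\|\lesssim\|f\|$, and $\int_0^T(\|v_1'\|^2+k^2\|v_1\|^2)dt\lesssim1$. By (S8) the contribution is $O(\sqrt t\,M/k)$. This proves (S7).

### III. Uniform control of the nonlinearity

A uniform $H^1$ bound is not available, because spin flips release kinetic energy of order $\Omega$. We replace it by regularity in time, sampled at multiples of the Zeeman period. Define

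$$
[f]=\|f\|+\sup_{\tau\in(2\pi/\Omega)\mathbb N}\tau^{-1/2}\|(e^{-i\tau L}-1)f\| ,
$$

where $\mathbb N=\{1,2,\dots\}$. For $\epsilon\le1$ we have

$$
[f]\lesssim\|f\|_\Sigma. \tag{S9}
$$

To see this, take $\|f\|_\Sigma=1$ and $\tau\le1$, larger $\tau$ being trivial. Since $e^{i\Omega\tau\Pi}=1$, Duhamel's formula and (S7), applied to $U=e^{-ith}f$, give

$$
\|e^{-i\tau L}f-e^{-i\tau h}f\|\lesssim\epsilon\sqrt\tau+k^{-1}\lesssim\sqrt\tau .
$$

Moreover $\|(e^{-i\tau h}-1)f\|\lesssim\tau$, which proves (S9).

The key inequality, valid for $\epsilon\le1$ and $f\in H^1$, is

$$
\|f\|_\infty^2\lesssim[f]\,Y,\qquad Y=\|f\|+k^{-1}\|f'\| . \tag{S10}
$$

*Proof of (S10).* Let $d(\lambda)=\operatorname{dist}(\lambda,\Omega\mathbb Z)$. For $\Lambda=1,2,4,\dots$, with $\Lambda\le\Omega$, let $f_\Lambda$ be the spectral part of $f$ on which $\Lambda/2<d(L)\le\Lambda$. For $\Lambda=1$ take $d(L)\le1$ instead.

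For $\Lambda\ge2$ choose $\tau=(2\pi/\Omega)\max(1,\lfloor\Omega/2\Lambda\rfloor)$. Then $\tau\le2\pi/\Lambda$, and $\pi/4\le\tau d\le\pi$ on this part of the spectrum. Consequently

$$
\|f_\Lambda\|\lesssim\min(Y,\Lambda^{-1/2}[f]).
$$

Split $f_\Lambda=\sum_{n\ge-1}f_{n\Lambda}$ according to the nearest multiple $n\Omega$. By (S4), the terms with $n=-1,0$ contribute to $\|f\|_\infty$ at most a constant times

$$
\sum_\Lambda\Lambda^{1/4}\min(Y,\Lambda^{-1/2}[f])\lesssim([f]Y)^{1/2}.
$$

For $n\ge1$ put $x_n=\|f_{n\Lambda}\|$. Then $\sum nx_n^2\le\Omega^{-1}\langle f,(L+\Omega)f\rangle\lesssim Y^2$. Splitting the sum at $n=\sum nx_n^2/\sum x_n^2$ and applying the Cauchy-Schwarz inequality gives the Carlson-type bound

$$
\sum_{n\ge1}n^{-1/4}x_n\lesssim\Big(\sum x_n^2\Big)^{1/4}\Big(\sum nx_n^2\Big)^{1/4}\lesssim\Lambda^{-1/4}([f]Y)^{1/2}.
$$

By (S5), these terms contribute at most a constant times

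$$
\sum_{\Lambda\le\Omega}(\Lambda^{-1/4}+\Lambda^{1/4}\Omega^{-1/4})([f]Y)^{1/2}\lesssim([f]Y)^{1/2}.
$$

This proves (S10).

*Proof of Eq. (6).* Let $K=1+\sup_{t\le T}\|U\|_\infty$. Let $[0,t_*]\subset[0,T]$ be the maximal interval on which $\|u\|_\infty\le K$. On it the nonlinearity is Lipschitz in $L^2$ with constant $3K^2$. Equations (4) and (S7) and Gronwall's inequality give $\|w\|\lesssim\epsilon$.

The flow (3) conserves $\|U_2\|$, so $\|u_2(t)\|^2-\|u_2(0)\|^2=O(\epsilon)$. Conservation of the energy $\frac12\|Pu\|^2-\Omega\|u_2\|^2-\frac12\|u\|_{L^4}^4$ then gives $\|Pu\|^2\lesssim1+\Omega\epsilon$. Therefore

$$
\|w\|+k^{-1}\|w'\|\lesssim\epsilon^{1/2}. \tag{S11}
$$

Next we show that $[u(t)]\lesssim1$ on $[0,t_*]$. Let $\tau\le1$ be a multiple of $2\pi/\Omega$. Duhamel's formula gives, on this interval,

$$
\|u(t)-e^{-i(t-t')L}u(t')\|\lesssim|t-t'|. \tag{S12}
$$

If $t\le\tau$, then (S12) with $t'=0$ and (S9) yield $\|(e^{-i\tau L}-1)u(t)\|\lesssim\sqrt\tau$.

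If $t>\tau$, the same two estimates give $\|u(\tau)-u(0)\|\lesssim\sqrt\tau$. Both $u$ and its time translate solve the autonomous equation (2), so Gronwall's inequality gives $\|u(t)-u(t-\tau)\|\lesssim\sqrt\tau$. Using (S12) with $t'=t-\tau$, we again obtain $\|(e^{-i\tau L}-1)u(t)\|\lesssim\sqrt\tau$.

By (S2) and (S9) we also have $[\phi(t)]\lesssim1$, and hence $[w(t)]\lesssim1$. Now (S10) and (S11) give $\|w\|_\infty\lesssim\epsilon^{1/4}$. For small $\epsilon_0$ this is below $1/2$, so continuity in time forces $t_*=T$. This proves (6).

*Smooth potentials.* Suppose that $b$ has three bounded derivatives. We use the Schrieffer-Wolff generator [18] $S=\sigma_3B/\Omega$, for which $-\Omega[\Pi,S]=B$. If $U$ solves (3), then

$$
e^{itL}B\phi=-i\partial_t(e^{itL}S\phi)-e^{itL}\big(SN(\phi)+BS\phi+[h,S]\phi\big).
$$

The operators $BS$ and $[h,S]$ have order two, with coefficients $O(\Omega^{-1})$. Thus $\|D(t)\|=O(\Omega^{-1})$. Since $u$ is bounded by (6), Gronwall's inequality gives $\Delta=O(\Omega^{-1})$.

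For the lower bound, Eq. (4) gives $\|w(\pi/\Omega)\|=\|D(\pi/\Omega)\|+O(\Omega^{-2})$. The operator $e^{itL}-e^{-i\Omega t\Pi}$ tends strongly to zero, uniformly for $0\le t\le\pi/\Omega$. This follows from Duhamel's formula on $H^2$ and then by density. Since $e^{-i\Omega t\Pi}Be^{i\Omega t\Pi}=e^{i\Omega t\sigma_3}B$, we obtain $\Omega\|w(\pi/\Omega)\|\to2\|Bu_0\|$. This completes the proof of (III).

### IV. A gauge potential that saturates the bound

We construct a state trapped at the energy of the upper level, in the spirit of the resonant potentials of von Neumann and Wigner [19]. Fix $2/3\le s<1$ and a small $\delta\in(0,1)$. For large $k$ put

$$
g=\delta k^{1-s},\qquad \xi=\sqrt g,\qquad \ell=k/g,\qquad \epsilon_k=g\ell^{-1/2}=\delta^{3/2}k^{1-3s/2}.
$$

As $k\to\infty$ we have $g\to\infty$ and $\epsilon_k\le1$, while $g\xi/k=\xi/\ell$ and $\xi\ell^{-1/2}$ tend to zero.

Let $\gamma=\frac\pi4\tanh(x/\ell)$, and define $\Phi$ and $\eta$ by

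$$
\Phi'=k+\ell^{-1}\cos^2\gamma,\qquad \eta'=-\ell^{-1}\eta\sin\gamma\cos\gamma,\qquad \Phi(0)=0,\quad\eta(0)=\ell^{-1/2}.
$$

Then $\eta=\ell^{-1/2}\eta_0(x/\ell)$, where $\eta_0\le1$ is a fixed, exponentially decaying function. Choose a smooth, compactly supported $\chi$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Set

$$
\beta_k=\frac{2g}{k}\Big[\chi(x/\ell^2)\,e^{i\xi x}\sin(\Phi+\gamma)+\chi(x)\sin\Phi\Big]. \tag{S13}
$$

We call the first term the mirror and the second the emitter. We have $|\beta_k|\le4\delta k^{-s}$ and $|\beta_k'|\lesssim\delta k^{1-s}$.

The potential is $b=\sum_n\beta_{k_n}$, with $k_{n+1}\ge2k_n$. The $k_n$ are chosen inductively, so large that $\|b\|_\infty\le1$, that $\sum_{m>n}\|\beta_{k_m}\|_\infty\le k_n^{-4}$, and that the $o(1)$ terms below are small.

Summing the two bounds on $\beta_k$ gives $\omega(r)\le C_s\delta r^s$. For small $\delta$, therefore, (III) applies at $\Omega_n=k_n^2/2$ for all large $n$. The choice

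$$
a_3=\sqrt{4-|b|^2},\qquad a_1-ia_2=b\,e^{-2i\int_0^xa_3}
$$

realizes $b$ by a $C^s$ gauge potential with $\det\mathrm A=-4$.

*The trapped state.* Fix $n$, and write $k=k_n$ and $b_<=\sum_{m<n}\beta_{k_m}$. The function $b_<$ is smooth and compactly supported. Below, $o(1)$ refers to $k\to\infty$ with $b_<$ fixed. Let $L^\circ$ and $B^\circ$ be the operators built from $b^\circ=b_<+\beta_k$. Define a spinor $v$ by

$$
v_1=-i\eta\cos\gamma\,e^{i\xi x}+\rho,\qquad v_2=\eta\cos\Phi,
$$

$$
\rho=-\frac{2i}{k}b_<\eta\sin\Phi+\frac{3ig}{4k^2}\eta\,e^{i\xi x}\cos(2\Phi+\gamma).
$$

We claim that

$$
\|v\|+\|L^\circ v\|+k^{-1}\|v'\|\le C, \tag{S14}
$$

with $C$ independent of $n$. Only the bound on $L^\circ v$ needs proof.

The cutoff $\chi(x/\ell^2)$ causes errors that are exponentially small in $\ell$. Apart from it, the derivative of the mirror is $2ge^{i\xi x}\cos(\Phi+\gamma)+O(g\xi/k)$. The emitter contributes $O(g\ell^{-1/2})=O(\epsilon_k)$ to $L^\circ v$, and the diagonal potential $|b^\circ|^2/2$ contributes $O(1)$.

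For the other terms we use $B^\circ_{12}=-i(b^\circ\partial_x+\frac12b^{\circ\prime})$ and $B^\circ_{21}=-i(\bar b^\circ\partial_x+\frac12\bar b^{\circ\prime})$. The sign $\simeq$ denotes equality up to emitter terms and $o(1)$ in $L^2$. In the lower component,

$$
-\tfrac12(v_2''+k^2v_2)\simeq k\eta'\sin\Phi+k(\Phi'-k)\eta\cos\Phi=g\eta\cos\gamma\cos(\Phi+\gamma),
$$

$$
B^\circ_{21}v_1\simeq-g\eta\cos\gamma\cos(\Phi+\gamma).
$$

Here $b_<$ contributes only $O(\xi\ell^{-1/2})$, and $B^\circ_{21}\rho=o(1)$. In the upper component,

$$
B^\circ_{12}v_2\simeq\tfrac i2g\eta\,e^{i\xi x}\big[\cos\gamma-3\cos(2\Phi+\gamma)\big]+ikb_<\eta\sin\Phi,
$$

$$
-\tfrac12v_1''\simeq-\tfrac i2g\eta\,e^{i\xi x}\big[\cos\gamma-3\cos(2\Phi+\gamma)\big]-ikb_<\eta\sin\Phi .
$$

The omitted errors are $O(g\xi/k)$ from the mirror and $O(\ell^{-1/2})$ from $b_<$. The displayed terms cancel in both components, which proves (S14).

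*Coupling to the soliton.* For $u_0=(\operatorname{sech}x,0)^T$ we have $\phi=(U_1,0)^T$. By (S2), $U_1$ is bounded in $W^{1,1}$, uniformly in the choice of the $k_m$. Consider

$$
\langle v,B\phi\rangle=-i\int v_2\big(\bar bU_1'+\tfrac12\bar b'U_1\big)dx,
$$

understood as a form for the rough part of $b$. Its pieces are as follows.

- The terms $\beta_{k_m}$ with $m>n$ contribute $O(k^{-3})$.
- The remaining terms with $U_1'$, and the term with $b_<'$, are $O(\ell^{-1/2})=O(\epsilon_k/g)$.
- The derivative of the mirror produces the phases $e^{-i\xi x}$ and $e^{-i\xi x\pm2i\Phi}$. One integration by parts bounds its contribution by $O(\epsilon_k/\xi)$.
- The derivative of the emitter is $2g\chi\cos\Phi+O(g/k)$, and $\cos^2\Phi$ averages to $1/2$.

Hence, uniformly for $0\le t\le1$,

$$
\langle v,B\phi(t)\rangle=-\tfrac i2\,\epsilon_k\Big[\int\chi\,U_1(t)\,dx+o(1)\Big]. \tag{S15}
$$

At $t=0$ the integral is positive. By (S2), its real part stays above a positive constant on an interval $[0,t_0]$ that does not depend on $n$.

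Finally, pair (4) with $v$ and integrate over $[0,t_0]$. By (6), $\|N(u)-N(\phi)\|\lesssim\|w\|$. By (S11), (S14) and $\|b-b^\circ\|_\infty\le k^{-4}$,

$$
\langle v,Lw\rangle=\langle L^\circ v,w\rangle+O(k^{-2}).
$$

Together with (S14) and (S15), this gives $\epsilon_k\lesssim\Delta(\Omega_n)+k^{-2}$. Since $k^{-2}=o(\epsilon_k)$, we conclude that

$$
\Delta(\Omega_n)\gtrsim\delta^{3/2}k_n^{1-3s/2}
$$

for all large $n$. This proves (IV).
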